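\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\bf E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Arg}{\mathop{\rm Arg}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Resonant averaging for stochastic Schr\"odinger equations
by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve the damped and driven Schr\"odinger equation on $\T^d$,
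$$
u_t-i\Delta u+i\nu\rho|u|^{2q_*}u=-\nu f(-\Delta)u
+\sqrt\nu\,\frac{d}{dt}\sum_{k\in\Z^d}b_k\beta^k(t)e^{ik\cdot x}.
$$
Kuksin and Maiocchi proved that, on times of order $\nu^{-1}$, the actions and
the resonant monomials of $u$ converge in law as $\nu\to0$. The limit is given
by an {\it effective equation}, which keeps only the resonant terms of the
nonlinearity. We give a short proof of this theorem and of its counterparts for
stationary measures. In the interaction representation, $u$ solves an integral
equation whose only random ingredient is an Ornstein--Uhlenbeck process, and the
law of that process does not depend on $\nu$. We fix its trajectory and pass to
the limit by the contraction principle. The same argument constructs the strong
solution of the effective equation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Equations}

In the slow time $\tau=\nu t$, the equation studied by Kuksin and Maiocchi in
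\cite{KM13} is
\begin{equation}\label{nls}
\dot u-i\nu^{-1}\Delta u=-f(-\Delta)u-i\rho|u|^{2q_*}u
+\sum_{k\in\Z^d}b_k\dot\beta^k(\tau)e^{ik\cdot x},
\end{equation}
where $x\in\T^d=\R^d/2\pi\Z^d$, $0<\nu\le1$, $\rho>0$ and $q_*\in\N\cup\{0\}$.
The $\beta^k$ are independent standard complex Wiener processes, the $b_k$ are
non-zero real numbers, and $f(t)\ge c(1+t)$ for $t\ge0$, with some $c>0$.
Put $u=\sum v_ke^{ik\cdot x}$, $\lambda_k=|k|^2$ and $\gamma_k=f(\lambda_k)$.
Then \eqref{nls} is the system
\begin{equation}\label{veq}
dv_k+i\nu^{-1}\lambda_kv_k\,d\tau
=\big(-\gamma_kv_k+P_k(v)\big)d\tau+b_k\,d\beta^k,\qquad k\in\Z^d,
\end{equation}
with the nonlinearity
\begin{equation}\label{P}
P_k(v)=-i\rho\sum v_{k_1}\cdots v_{k_{q_*+1}}
\bar v_{k_{q_*+2}}\cdots\bar v_{k_{2q_*+1}}.
\end{equation}
The sum is over $k_1+\dots+k_{q_*+1}=k_{q_*+2}+\dots+k_{2q_*+1}+k$.
A torus of period $2\pi L$ leads to the same system with $\nu$ and $f$
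rescaled, so we lose nothing by taking $L=1$.

\subsection{Earlier work}\label{s.earlier}

The limit $\nu\to0$ was proposed in \cite{KM13} as a first step towards weak
turbulence. In \eqref{veq} the actions $I_k=\frac12|v_k|^2$ are slow. The phases
$\varphi_k=\Arg v_k$ are fast, but their resonant combinations are slow too. The
proof in \cite{KM13} builds on \cite{KP08,K10,K13} and applies Khasminskii's
method \cite{Kh68} to these slow variables. The averaged equations are singular
where an action vanishes, and most of the work goes into lifting their solutions
to solutions of a regular equation.

The revised version \cite{KM18} avoids the singularities by using the
{\it interaction representation} $a_k=e^{i\lambda_k\tau/\nu}v_k$. This has become
the standard proof; see \cite{HKM,HK22} and the exposition \cite{HK23}. It has
four stages. The laws of the processes $a^\nu$ are shown to be tight. The
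non-resonant terms, evaluated along $a^\nu$, are shown to have small time
integrals, which requires bounds on the increments of $a^\nu$, uniform in $\nu$.
Each limiting law is then identified as a solution of a martingale problem.
Finally, the Yamada--Watanabe theorem shows that there is only one such law.

Closest to our approach is Dymov's work on finite lattices of oscillators
\cite[Section~4.2]{Dym}. By a suitable choice of the Wiener processes he realises
$a^\nu$ and a solution of the effective equation on one probability space, and
estimates the expectation of their difference. There the nonlinearity grows at
most linearly, and the effective equation is known in advance to have global
solutions.

\subsection{Effective equation and the method}

Call a term of the sum \eqref{P} {\it resonant} if the integer
\begin{equation}\label{omega}
\omega=\lambda_{k_1}+\dots+\lambda_{k_{q_*+1}}
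-\lambda_{k_{q_*+2}}-\dots-\lambda_{k_{2q_*+1}}-\lambda_k
\end{equation}
is zero, and let $R_k(v)$ be the sum of the resonant terms. The {\it effective
equation} of \cite{KM13} is
\begin{equation}\label{eff}
dv_k=\big(-\gamma_kv_k+R_k(v)\big)d\tau+b_k\,d\beta^k,\qquad k\in\Z^d.
\end{equation}

We write the equation for $a^\nu$ as $a=z+K_\nu(a)$, and \eqref{eff} as
$a=z+K_0(a)$. Here the $K_\nu$ are non-random integral operators, and the law of
the random curve $z$ is the same for all $\nu\ge0$. So we may fix a single curve
$z$. After a cut-off the $K_\nu$ are contractions, uniformly in $\nu$, and their
fixed points converge as soon as $K_\nu(a)\to K_0(a)$ for {\it one} continuous
curve $a$, the limiting fixed point. That is an elementary fact about periodic
functions. Fatou's lemma then removes the cut-off.

The oscillating terms are thus never averaged along a curve which depends on
$\nu$, and none of the four stages above is needed. Nor do we need moment bounds
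for the difference of two solutions, or a separate existence theory for
\eqref{eff}.

The ingredients are not new. The interaction representation, the invariance of
the noise under it and formula \eqref{R} for $R$ are used in \cite{KM18,HKM}. The
idea of comparing solutions on a common probability space is in \cite{Dym}, and
that of getting global solvability of \eqref{eff} from bounds for \eqref{veq} is
in \cite{KM13,HKM}. The view of averaging as continuous dependence on a parameter
goes back to Gikhman \cite{Gi} and to Krasnoselskii and Krein \cite{KK}; for
parabolic equations see \cite[Section~3.4]{He}. The pathwise treatment of
additive noise is classical \cite[Chapter~7]{DZ}. Our contribution is to combine
them so that the whole passage to the limit becomes deterministic.

\subsection{Results}

We work in the space $h$ of Fourier coefficients of functions in $H^r(\T^d)$,
$r>d/2$. The vector of actions $I(v)$ lies in a corresponding weighted
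$\ell_1$-space $h_I$. As in \cite{KM13}, the solvability of \eqref{veq} with
bounds uniform in $\nu$ is a standing hypothesis. We need only a part of what is
assumed there; see (A) and (B) in Section~\ref{s.apriori}.

For an integer vector $\xi=(\xi_k,\,k\in\Z^d)\ne0$ with finite support set
$$
V^\xi(v)=\prod_{\xi_k>0}v_k^{\xi_k}\prod_{\xi_k<0}\bar v_k^{\,-\xi_k},\qquad
\Phi^\xi(v)=\sum\xi_k\varphi_k\in S^1=\R/2\pi\Z .
$$
The vector $\xi$ is {\it resonant} if $\Lambda\cdot\xi:=\sum\lambda_k\xi_k=0$.
Let $\cA$ be the set of all resonant vectors, and let
$V=(V^\xi,\,\xi\in\cA)$ and $\Phi=(\Phi^\xi,\,\xi\in\cA)$.

\begin{mainthm}\label{T1}
Assume {\rm(A)}. Let $v_0\in h$, and let $v^\nu$ solve \eqref{veq} with
$v^\nu(0)=v_0$. Then \eqref{eff} has a strong solution $v^0$ with $v^0(0)=v_0$,
unique both pathwise and in law. For every $T>0$,
$$
\cD\big((I,V)(v^\nu(\cdot))\big)\wto\cD\big((I,V)(v^0(\cdot))\big)
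\quad\text{as}\quad\nu\to0
$$
in the space $C([0,T],h_I)\times C([0,T],\C)^{\cA}$.
\end{mainthm}

This is the main theorem of \cite{KM13} in the precise form given in Section~3.4
of that paper, including its extension to resonances of any order. The
accompanying statements on phases are in Corollary~\ref{c.phases}. The two
theorems of \cite{KM13} on stationary measures $\mu^\nu$ of \eqref{veq} follow
with little extra work.

\begin{mainthm}\label{T2}
Assume {\rm(A)} and {\rm(B)}. From any sequence of $\nu$'s tending to zero one
can extract a subsequence $\nu_j$ such that $\mu^{\nu_j}\wto\mu^0$ in $h$, where
$\mu^0$ is stationary for \eqref{eff}. Moreover,
$(I,\Phi)\circ\mu^{\nu_j}\wto(I,\Phi)\circ\mu^0$. For non-resonant $\eta$, the
measures $\Phi^\eta\circ\mu^\nu$ tend to the uniform measure on $S^1$ as
$\nu\to0$.
\end{mainthm}

\begin{mainthm}\label{T3}
If, in addition, $\mu$ is the only stationary measure of \eqref{eff}, then
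$\mu^\nu\wto\mu$ in $h$ as $\nu\to0$.
\end{mainthm}

All three theorems are deduced in Section~\ref{s.thms} from
Theorem~\ref{t.main}. Its proof, in Section~\ref{s.proof}, rests only on
Lemmas~\ref{l.osc}, \ref{l.ou} and \ref{l.mild}.
\medskip

\noindent{\bf Notation and Agreement.} We write $\cD$ for the law of a random
variable, $\wto$ for weak convergence, $F\circ m$ for the image of a measure $m$
under a map $F$, and $\ell$ for the uniform probability measure on $S^1$.
Countable products carry the product topology. We set $\Arg0=0$ and
$x\vee y=\max(x,y)$.

Filtrations $\{\cF_\tau\}$ satisfy the usual conditions, and Wiener processes are
Wiener with respect to the filtration, hence independent of $\cF_0$. A
{\it solution} is an adapted process with continuous trajectories in $h$ which
satisfies each of the scalar equations. The theorems of L\'evy and Girsanov are
used as stated in \cite[Sections~3.3, 3.5]{KaSh}.

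\section{Preliminaries}

\subsection{Spaces and a priori estimates}\label{s.apriori}

Let $h^p$ be the Hilbert space of complex sequences with the norm
$|v|_{h^p}^2=\sum(\lambda_k\vee1)^p|v_k|^2$. Fix $r>d/2$ such that
\begin{equation}\label{Br}
\sum(\lambda_k\vee1)^rb_k^2<\infty
\end{equation}
(in \cite{KM13}, $r\ge d/2+1$ is an even integer). Put $h=h^r$, and let $h_I$ be
the space of real sequences with the norm $2\sum(\lambda_k\vee1)^r|I_k|$. For
$T>0$ let
$$
X=C([0,T],h),\qquad\|a\|=\max_{0\le\tau\le T}|a(\tau)|_h .
$$
Since $H^r(\T^d)$ is an algebra, $P$ maps $h$ to itself and
\begin{equation}\label{lip}
P(0)=0,\qquad|P(v)-P(w)|_h\le C\big(|v|_h\vee|w|_h\big)^{2q_*}|v-w|_h .
\end{equation}
Our hypotheses are the following.
\begin{itemize}
\item[(A)] For every non-random $v_0\in h$ and $0<\nu\le1$, equation \eqref{veq}
has a solution $v^\nu(\tau)$, $\tau\ge0$, with $v^\nu(0)=v_0$, and
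$\sup_\nu\E\|v^\nu\|<\infty$ for each $T$.
\item[(B)] The $\mu^\nu$ are stationary measures of \eqref{veq} on $h$, and
$$
\sup_\nu\int|v|_h^{2q_*+1}\,\mu^\nu(dv)<\infty .
$$
\end{itemize}
In \cite[Section~2.1]{KM13} both bounds are assumed for moments of all orders,
and sufficient conditions on $d$ and $q_*$ are given. From now on (A) is in
force. Hypothesis (B) is used only in Section~\ref{s.stat}.

\subsection{Resonant averaging}

Define diagonal operators in $h$ by
$$
(\Psi_tv)_k=e^{i\lambda_kt}v_k,\quad t\in\R,\qquad
(e^{-s\Gamma}v)_k=e^{-\gamma_ks}v_k,\quad s\ge0 .
$$
The $\Psi_t$ are isometries of every $h^p$, and the $e^{-s\Gamma}$ have norm at
most one. Both $\Psi_tv$ and $e^{-s\Gamma}v$ are jointly continuous in time and
in $v$. As the $\lambda_k$ are integers, $\Psi_t$ is $2\pi$-periodic. Put
\begin{equation}\label{Y}
Y(t,v)=\Psi_tP(\Psi_{-t}v).
\end{equation}
The series \eqref{P} converges absolutely, because $h\subset\ell_1$. To get
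$Y_k(t,v)$ we multiply each of its terms by $e^{-i\omega t}$, with $\omega$ as in
\eqref{omega}. Therefore
\begin{equation}\label{R}
R(v)=\frac1{2\pi}\int_0^{2\pi}Y(t,v)\,dt .
\end{equation}

All the averaging in this paper is done by the following form of Fej\'er's
classical lemma.

\begin{lemma}\label{l.osc}
Let $g(\tau,s,t)$ be a continuous map of $\{0\le s\le\tau\le T\}\times S^1$ to a
Banach space, and let $\lan g\ran(\tau,s)$ be its mean value in $t$. Then
$$
\int_0^\tau g(\tau,s,s/\nu)\,ds\to\int_0^\tau\lan g\ran(\tau,s)\,ds
\quad\text{as}\quad\nu\to0,
$$
uniformly in $\tau\in[0,T]$.
\end{lemma}

\begin{proof}
We may assume that $\lan g\ran=0$. Let $\varkappa$ be the modulus of continuity
of $g$ on its compact domain. On a segment
$J=[s_0,s_0+2\pi\nu]\subset[0,\tau]$ we have
$\int_Jg(\tau,s_0,s/\nu)\,ds=0$. Hence the norm of
$\int_Jg(\tau,s,s/\nu)\,ds$ is at most $|J|\,\varkappa(2\pi\nu)$. Cutting
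$[0,\tau]$ into such segments and a shorter remainder, we bound the whole
integral by $T\varkappa(2\pi\nu)+2\pi\nu\max|g|$, which tends to zero.
\end{proof}

\subsection{The linear equation}

Let $\zeta$ be the Ornstein--Uhlenbeck process with the components
\begin{equation}\label{zeta}
\zeta_k(\tau)=b_k\int_0^\tau e^{-\gamma_k(\tau-s)}d\beta^k(s).
\end{equation}

\begin{lemma}\label{l.ou}
Almost surely $\zeta\in X$.
\end{lemma}

\begin{proof}
Integration by parts gives
$$
\zeta_k(\tau)=b_k\beta^k(\tau)
-b_k\int_0^\tau\gamma_ke^{-\gamma_k(\tau-s)}\beta^k(s)\,ds ,
$$
so $\max_{[0,T]}|\zeta_k|\le2|b_k|\max_{[0,T]}|\beta^k|$. By \eqref{Br}, the sum
$\sum(\lambda_k\vee1)^r\max|\zeta_k|^2$ has finite expectation. Whenever this sum
is finite, $\zeta$ is the uniform limit of its finite-dimensional projections,
and these are continuous.
\end{proof}

For an $\cF_0$-measurable $v_0\in h$ we set
\begin{equation}\label{z}
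z(\tau)=e^{-\tau\Gamma}v_0+\zeta(\tau).
\end{equation}
The two terms are independent, so the law of $z$ in $X$ is determined by
$\cD(v_0)$.

\section{Averaging theorems for equation \eqref{veq}}\label{s.thms}

\subsection{Equation \eqref{veq} in the $a$-variables}

For a solution $v^\nu$ of \eqref{veq} put
$a^\nu(\tau)=\Psi_{\tau/\nu}v^\nu(\tau)$. Define non-random maps $K_\nu:X\to X$,
$\nu\ge0$, by
\begin{equation}\label{K}
\begin{split}
K_\nu(a)(\tau)&=\int_0^\tau e^{-(\tau-s)\Gamma}\,Y(s/\nu,a(s))\,ds,
\qquad\nu>0,\\
K_0(a)(\tau)&=\int_0^\tau e^{-(\tau-s)\Gamma}R(a(s))\,ds .
\end{split}
\end{equation}

\begin{lemma}\label{l.mild}
Let $z$ be given by \eqref{z}.

{\rm(i)} An adapted process $v$ with trajectories in $X$ solves \eqref{eff} on
$[0,T]$ with $v(0)=v_0$ if and only if $v=z+K_0(v)$ a.s.

{\rm(ii)} If $v^\nu$ solves \eqref{veq} and $\cD(v^\nu(0))=\cD(v_0)$, then
$a^\nu=\tilde z+K_\nu(a^\nu)$ a.s., where $\cD(\tilde z)=\cD(z)$.
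\end{lemma}

\begin{proof}
Assertion (i) is the variation of constants formula in each component. For (ii),
It\^o's product rule gives
$$
da^\nu_k=\big(-\gamma_ka^\nu_k+Y_k(\tau/\nu,a^\nu)\big)d\tau
+b_k\,d\tilde\beta^k,\qquad
\tilde\beta^k(\tau)=\int_0^\tau e^{i\lambda_ks/\nu}d\beta^k(s).
$$
Multiplication by $e^{i\lambda_ks/\nu}$ is a rotation of $\R^2$. So, by L\'evy's
theorem, the $\tilde\beta^k$ are independent standard complex Wiener processes
for the same filtration. Variation of constants gives the required equation, with
$\tilde z$ built from $v^\nu(0)$ and the $\tilde\beta^k$ as in \eqref{zeta},
\eqref{z}.
\end{proof}

\subsection{Monomials and phases}

Let $h_*=\{v\in h:v_k\ne0\ \text{for all}\ k\}$. The rotations $\Psi_t$ preserve
$h_*$ and the actions, and
\begin{equation}\label{rot}
V^\xi(\Psi_tv)=e^{it\Lambda\cdot\xi}\,V^\xi(v),\qquad
\Phi^\xi(\Psi_tv)=\Phi^\xi(v)+t\,\Lambda\cdot\xi .
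\end{equation}
The first identity holds on $h$, the second on $h_*$. The maps $I:h\to h_I$ and
$V^\xi:h\to\C$ are Lipschitz on bounded sets, and $\Phi^\xi:h\to S^1$ is
continuous at every point of $h_*$. The next two lemmas serve only for statements
about phases; Theorem~\ref{T1} does not depend on them.

\begin{lemma}\label{l.zero}
If $v$ solves \eqref{veq} or \eqref{eff} and $\tau>0$, then $v(\tau)\in h_*$ a.s.
\end{lemma}

\begin{proof}
Fix $k$. We have $v_k(\tau)=v_k(0)+\int_0^\tau p\,ds+b_k\beta^k(\tau)$, where $p$
is continuous and adapted. For $M\in\N$ define $x^M$ by the same formula with
$p\,{\bf1}_{|p|\le M}$ in place of $p$. By Girsanov's theorem for bounded drifts,
under an equivalent probability measure $(x^M-v_k(0))/b_k$ is a complex Wiener
process on $[0,\tau]$, independent of $v_k(0)$. Hence $x^M(\tau)\ne0$ a.s. Almost
surely $v_k(\tau)=x^M(\tau)$ for some $M$, so $v_k(\tau)\ne0$.
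\end{proof}

\begin{lemma}\label{l.phase}
Let $m_j\wto m$ be probability measures on $h$, with $m(h_*)=1$. Then
$(I,\Phi)\circ m_j\wto(I,\Phi)\circ m$. If $m$ is invariant under all $\Psi_t$
and $\eta$ is non-resonant, then also
$$
(I,\Phi,\Phi^\eta)\circ m_j\wto\big((I,\Phi)\circ m\big)\times\ell .
$$
\end{lemma}

\begin{proof}
The maps $(I,\Phi)$ and $(I,\Phi,\Phi^\eta)$ are continuous $m$-a.e., so the
images of $m_j$ converge to those of $m$. If $m$ is $\Psi_t$-invariant, then by
\eqref{rot} the measure $(I,\Phi,\Phi^\eta)\circ m$ is invariant under all shifts
of its last coordinate. Averaging over the shifts, we see that it is the stated
product.
\end{proof}

\subsection{Averaging for the initial-value problem}\label{s.ivp}

\begin{theorem}\label{t.main}
{\rm(i)} For any $\cF_0$-measurable $v_0\in h$, equation \eqref{eff} has a strong
solution $v^0(\tau)$, $\tau\ge0$, with $v^0(0)=v_0$. Solutions of \eqref{eff} are
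unique both pathwise and in law.

{\rm(ii)} Let $\nu_j\to0$, and let $v^{\nu_j}$ be solutions of \eqref{veq} such
that $\cD(v^{\nu_j}(0))\wto\cD(v_0)$ in $h$. Then $\cD(a^{\nu_j})\wto\cD(v^0)$ in
$X$, for every $T$.
\end{theorem}

We prove this theorem in Section~\ref{s.proof}, and now draw its consequences.

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{rot}, $(I,V)(v^\nu(\tau))=(I,V)(a^\nu(\tau))$. The map
$a\mapsto(I,V)(a(\cdot))$ is continuous from $X$ to
$C([0,T],h_I)\times C([0,T],\C)^{\cA}$. It remains to apply Theorem~\ref{t.main}
to an arbitrary sequence $\nu_j\to0$.
\end{proof}

The solution $v^0$ inherits the a priori estimates of the $v^\nu$. Indeed, let
$G:X\to[0,\infty]$ be lower semicontinuous and depend only on the actions. Then
$\E\,G(v^0)\le\liminf\E\,G(a^\nu)=\liminf\E\,G(v^\nu)$. This covers the
functionals $\|v\|^n$, $\int_0^T|v|^2_{h^{r+1}}d\tau$ and
$\exp(\varepsilon|v(\tau)|^2_{h^0})$ considered in \cite{KM13}.

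For measures $m_\tau$ and $0\le\tau_1<\tau_2\le T$ write
$\lan m_\tau\ran_{\tau_1}^{\tau_2}
=(\tau_2-\tau_1)^{-1}\int_{\tau_1}^{\tau_2}m_\tau\,d\tau$.

\begin{corollary}\label{c.phases}
In the setting of Theorem~\ref{T1}, let $\nu\to0$. Then
$$
\cD\big((I,\Phi)(v^\nu(\tau))\big)\wto\cD\big((I,\Phi)(v^0(\tau))\big)
\quad\text{for each}\quad\tau>0 ,
$$
and for any non-resonant $\eta$,
$$
\big\lan\cD\big((I,\Phi,\Phi^\eta)(v^\nu(\tau))\big)\big\ran_{\tau_1}^{\tau_2}
\wto
\big\lan\cD\big((I,\Phi)(v^0(\tau))\big)\big\ran_{\tau_1}^{\tau_2}\times\ell .
$$
\end{corollary}

\begin{proof}
By Lemma~\ref{l.zero} and \eqref{rot}, a.s. $v^0(\tau)\in h_*$ and
$(I,\Phi)(v^\nu(\tau))=(I,\Phi)(a^\nu(\tau))$. So the first assertion follows
from Theorem~\ref{t.main} and Lemma~\ref{l.phase}.

For the second, take a bounded Lipschitz function $G$ on $h$ and consider the
continuous function $g(s,t)=\E\,G(\Psi_{-t}v^0(s))$. The functionals
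$a\mapsto G(\Psi_{-t}a(s))$ on $X$ are uniformly bounded and uniformly Lipschitz.
Weak convergence on a separable metric space is uniform on any such family of
test functions \cite[Theorem~11.3.3]{Du}. Hence
$$
\E\,G(v^\nu(s))=\E\,G(\Psi_{-s/\nu}a^\nu(s))=g(s,s/\nu)+o(1),
$$
uniformly in $s\in[0,T]$. Integrating over $[\tau_1,\tau_2]$ and using
Lemma~\ref{l.osc}, we get
$$
\lan\cD(v^\nu(\tau))\ran_{\tau_1}^{\tau_2}\wto
m:=\frac1{2\pi}\int_0^{2\pi}\Psi_{-t}\circ
\lan\cD(v^0(\tau))\ran_{\tau_1}^{\tau_2}\,dt .
$$
The measure $m$ is $\Psi_t$-invariant and is carried by $h_*$. Its image under
$(I,\Phi)$ equals that of $\lan\cD(v^0(\tau))\ran_{\tau_1}^{\tau_2}$. Now apply
Lemma~\ref{l.phase}.
\end{proof}

\subsection{Averaging for stationary solutions}\label{s.stat}

Assume (B), and let $v^\nu$ be a stationary solution of \eqref{veq} with
$\cD(v^\nu(\tau))\equiv\mu^\nu$.

\begin{theorem}\label{t.stat}
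The family $\{\mu^\nu\}$ is tight in $h$. If $\nu_j\to0$ and
$\mu^{\nu_j}\wto\mu^0$, then $\mu^0$ is invariant under all $\Psi_t$, the
solution $v^0$ of \eqref{eff} with $\cD(v^0(0))=\mu^0$ is stationary, and
$$
\cD\big((I,V)(v^{\nu_j}(\cdot))\big)\wto\cD\big((I,V)(v^0(\cdot))\big).
$$
\end{theorem}

\begin{proof}
Since $\gamma_k\ge c(1+\lambda_k)$, we have
$|e^{-s\Gamma}v|_{h^{r+1}}\le Cs^{-1/2}|v|_h$ and
$$
\E|\zeta(1)|_{h^{r+1}}^2\le\sum(\lambda_k\vee1)^{r+1}b_k^2/\gamma_k<\infty .
$$
So the equation in Lemma~\ref{l.mild}(ii), taken at $\tau=1$, and \eqref{lip}
give
$$
\int|v|_{h^{r+1}}\,\mu^\nu(dv)=\E|a^\nu(1)|_{h^{r+1}}
\le C+C\int\big(|v|_h+|v|_h^{2q_*+1}\big)\,\mu^\nu(dv).
$$
By (B) this is bounded uniformly in $\nu$. Tightness follows, because $h^{r+1}$
is compactly embedded in $h$.

Let $\mu^{\nu_j}\wto\mu^0$. By Theorem~\ref{t.main},
$\cD(a^{\nu_j})\wto\cD(v^0)$ in $X$ for every $T$. This gives the convergence of
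$(I,V)$, as in the proof of Theorem~\ref{T1}. Next, fix $\tau\ge0$ and $t\in\R$,
and choose $\tau_j\in[\tau,\tau+2\pi\nu_j)$ so that $\tau_j/\nu_j=t$ modulo
$2\pi$. The evaluation $(a,s)\mapsto a(s)$ is continuous on $X\times[0,T]$, so
$$
\Psi_t\circ\mu^{\nu_j}=\cD\big(a^{\nu_j}(\tau_j)\big)\wto\cD(v^0(\tau)).
$$
Thus $\Psi_t\circ\mu^0=\cD(v^0(\tau))$ for all $t$ and $\tau$. Taking $\tau=0$ we
see that $\mu^0$ is $\Psi_t$-invariant. Taking $t=0$ we get
$\cD(v^0(\tau))\equiv\mu^0$, and then $v^0$ is stationary by uniqueness in law.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2} and \ref{T3}]
By Theorem~\ref{t.stat} and Prokhorov's theorem, any sequence $\nu\to0$ has a
subsequence along which $\mu^\nu\wto\mu^0$, where $\mu^0$ is $\Psi_t$-invariant
and stationary for \eqref{eff}. By stationarity and Lemma~\ref{l.zero},
$\mu^0(h_*)=1$. So Lemma~\ref{l.phase} gives, along the subsequence, the
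convergence of $(I,\Phi)\circ\mu^\nu$ and the convergence
$\Phi^\eta\circ\mu^\nu\wto\ell$. The limit $\ell$ is the same for all
subsequences, so the latter convergence holds as $\nu\to0$. Under the hypothesis
of Theorem~\ref{T3} the same is true of the limit $\mu^0=\mu$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

In view of Lemma~\ref{l.mild}, we study the equation
\begin{equation}\label{fix}
a=z+K_\nu(a),\qquad a\in X,\quad\nu\ge0 .
\end{equation}
In Steps 1--3 nothing is random, and $z$ is an arbitrary element of $X$.
\medskip

\noindent{\bf Step 1.} {\it Cut-off.}
For $M\in\N$ let $\pi_M$ be the nearest-point projection of the Hilbert space $h$
onto the ball $\{|v|_h\le M\}$. By \eqref{lip}, the map $P\circ\pi_M$ is globally
Lipschitz with some constant $C_M$. Define $Y^M$, $R^M$ and $K^M_\nu$ by
\eqref{Y}, \eqref{R} and \eqref{K}, with $P\circ\pi_M$ in place of $P$. Since the
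$\Psi_t$ are isometries, $Y^M(t,\cdot)$ and $R^M$ are also $C_M$-Lipschitz, and
\begin{equation}\label{same}
K^M_\nu(a)=K_\nu(a)\quad\text{if}\quad\|a\|\le M .
\end{equation}
Give $X$ the equivalent norm $\|a\|_*=\max_\tau e^{-2C_M\tau}|a(\tau)|_h$. As
$C_M\int_0^\tau e^{2C_Ms}ds\le\frac12e^{2C_M\tau}$, we have
\begin{equation}\label{contr}
\|K_\nu^M(a)-K_\nu^M(a')\|_*\le\tfrac12\|a-a'\|_*
\quad\text{for all}\quad\nu\ge0 .
\end{equation}
Hence the equation $a=z+K_\nu^M(a)$ has a unique solution $a=S_\nu^M(z)$, and the
map $S_\nu^M:X\to X$ is Lipschitz.
\medskip

\noindent{\bf Step 2.} {\it Limit $\nu\to0$.}
Let $\nu_j\to0$, and let $z_j\to z$ in $X$. We claim that
\begin{equation}\label{convM}
S^M_{\nu_j}(z_j)\to S^M_0(z)\quad\text{in}\quad X .
\end{equation}
Denote the two sides by $a_j$ and $a$. Then
$$
a_j-a=(z_j-z)+\big(K^M_{\nu_j}(a_j)-K^M_{\nu_j}(a)\big)
+\big(K^M_{\nu_j}(a)-K^M_0(a)\big),
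$$
and by \eqref{contr},
$$
\|a_j-a\|_*\le2\|z_j-z\|_*+2\|K^M_{\nu_j}(a)-K^M_0(a)\|_* .
$$
The curve $a$ does not depend on $j$. So the last term tends to zero by
Lemma~\ref{l.osc}, applied to $g(\tau,s,t)=e^{-(\tau-s)\Gamma}\,Y^M(t,a(s))$.
\medskip

\noindent{\bf Step 3.} {\it Removing the cut-off.}
By \eqref{same}, a curve $a$ with $\|a\|\le M$ solves \eqref{fix} if and only if
$a=S^M_\nu(z)$. Since $M$ is arbitrary, \eqref{fix} has at most one solution,
which we denote by $S_\nu(z)$. It exists exactly when $z$ lies in the Borel set
$$
D_\nu=\bigcup_M\big\{z\in X:\|S_\nu^M(z)\|\le M\big\}.
$$
On this set $S_\nu=\lim_{M\to\infty}S_\nu^M$, so $S_\nu$ is a Borel map. Now let
$\nu_j\to0$ and $z_j\to z$, where $z_j\in D_{\nu_j}$. Then:
\begin{itemize}
\item[(a)] {\it If $\liminf\|S_{\nu_j}(z_j)\|<\infty$, then $z\in D_0$.}

Take $M$ larger than this lower limit. For infinitely many $j$ the curve
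$S_{\nu_j}(z_j)$ has norm at most $M$, and so equals $S^M_{\nu_j}(z_j)$. By
\eqref{convM}, $\|S_0^M(z)\|\le M$.

\item[(b)] {\it If $z\in D_0$, then $S_{\nu_j}(z_j)\to S_0(z)$.}

Take $M>\|S_0(z)\|$. By \eqref{convM}, the curves $S^M_{\nu_j}(z_j)$ converge to
$S^M_0(z)=S_0(z)$. For large $j$ they have norm at most $M$, and so equal
$S_{\nu_j}(z_j)$.
\end{itemize}

\noindent{\bf Step 4.} {\it Solving the effective equation.}
From here on $z$ is the random curve \eqref{z}. Let $v^\nu$ be any solution of
\eqref{veq} with $\cD(v^\nu(0))=\cD(v_0)$. By Lemma~\ref{l.mild}(ii), a.s.
$\tilde z\in D_\nu$ and $a^\nu=S_\nu(\tilde z)$. Since $\cD(\tilde z)=\cD(z)$,
\begin{equation}\label{law}
z\in D_\nu\ \text{ a.s.},\qquad\cD(a^\nu)=\cD\big(S_\nu(z)\big).
\end{equation}

Suppose first that $v_0$ is non-random, and take the solutions $v^\nu$ from (A).
As $\|a^\nu\|=\|v^\nu\|$, Fatou's lemma and \eqref{law} give
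$$
\E\liminf_{j\to\infty}\|S_{1/j}(z)\|\le\sup_\nu\E\|v^\nu\|<\infty .
$$
By (a) with $z_j=z$, it follows that $z\in D_0$ a.s. For random $v_0$ the same
holds by Fubini's theorem, because $v_0$ and $\zeta$ are independent.

Put $v^0=S_0(z)$. Its restriction to $[0,\tau]$ solves \eqref{fix} with $\nu=0$
and $T=\tau$, and is therefore a Borel function of the restriction of $z$. So
$v^0$ is adapted to the completed filtration of $v_0$ and the $\beta^k$, and by
Lemma~\ref{l.mild}(i) it is a strong solution of \eqref{eff}. By the same lemma,
any solution on any probability space equals $S_0(z)$ for its own curve $z$. This
gives uniqueness, both pathwise and in law. In particular, the solutions
constructed for different $T$ agree, and (i) is proved.
\medskip

\noindent{\bf Step 5.} {\it Convergence.}
If all the initial data $v^{\nu_j}(0)$ have the law of $v_0$, as in
Theorem~\ref{T1}, put $w_j=w=v_0$. In general we use Skorokhod's theorem: a
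weakly convergent sequence of laws on a separable metric space is realised by an
a.s. convergent sequence of random variables \cite[Theorem~11.7.2]{Du}. It gives
$w_j\to w$ a.s. in $h$, with $\cD(w_j)=\cD(v^{\nu_j}(0))$ and $\cD(w)=\cD(v_0)$.
We take these variables independent of $\zeta$ and set
$$
z_j(\tau)=e^{-\tau\Gamma}w_j+\zeta(\tau),\qquad
z(\tau)=e^{-\tau\Gamma}w+\zeta(\tau).
$$
Almost surely $z_j\to z$ in $X$, and by Step~4, $z_j\in D_{\nu_j}$ and $z\in D_0$.
So by (b), $S_{\nu_j}(z_j)\to S_0(z)$ a.s. With \eqref{law} this gives
$$
\cD(a^{\nu_j})=\cD\big(S_{\nu_j}(z_j)\big)\wto\cD\big(S_0(z)\big)=\cD(v^0),
$$
which is (ii). \qed
\medskip

\noindent{\it Remark.} Given (A) and \eqref{Br}, this proof needs only that
$\gamma_k\ge0$ and that $P:h\to h$ is Lipschitz on bounded sets, with $R$ defined
by \eqref{R}. It uses neither smoothing by the damping nor the condition
$b_k\ne0$. It does rely on the noise being additive, with a law that the
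rotations preserve. Khasminskii's scheme, recalled in Section~\ref{s.earlier},
also covers more general noises \cite{HK23}.

\end{document}
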